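# A short proof of the trace theorem for $W^{1,p}\cap L^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Gmeineder and Stephan proved that the trace space of $W^{1,p}\cap L^q$ is $W^{1-1/p,p}\cap L^r$, where $r=1+q(1-1/p)$, and that the trace operator has a continuous right inverse. We give a short, elementary proof. We compose the classical extension with the explicit flow of a scalar ordinary differential equation. One application of Young's inequality then controls the $L^q$ norm, the gradient and the dependence on the data. We also show that for finite $q$ no continuous right inverse is linear.

## 1. Introduction

Let $1<p<n$, and put
$$s=1-\frac1p,\qquad p^*=\frac{np}{n-p},\qquad \bar p=\frac{(n-1)p}{n-p}.$$
Points of $H=\mathbb R^{n-1}\times(0,\infty)$ are written $x=(y,t)$. Functions are real-valued, and $\gamma$ denotes the usual trace operator. As in [1], $\dot W^{1,p}(H)$ and $\dot W^{s,p}(\mathbb R^{n-1})$ are the completions of $C_c^\infty(\overline H)$ and $C_c^\infty(\mathbb R^{n-1})$ under $\|\nabla u\|_p$ and
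$$[f]=\Big(\iint\frac{|f(y)-f(z)|^p}{|y-z|^{n+p-2}}\,dy\,dz\Big)^{1/p},$$
respectively. By the Sobolev inequalities, they embed continuously in $L^{p^*}(H)$ and $L^{\bar p}(\mathbb R^{n-1})$. Intersections carry the sum of the two norms.

**Theorem 1** (Denk–Gmeineder–Stephan [1, Theorem 1.1]). *Let $1<p<n$, $p^*<q\le\infty$ and $r=1+q(1-1/p)$. Consider either of the following pairs of spaces.*

*(a) $X(H)=(\dot W^{1,p}\cap L^q)(H)$ and $Y(H)=(\dot W^{s,p}\cap L^r)(\mathbb R^{n-1})$.*

*(b) $X(\Omega)=(W^{1,p}\cap L^q)(\Omega)$ and $Y(\Omega)=(W^{s,p}\cap L^r)(\partial\Omega)$, where $\Omega\subset\mathbb R^n$ is open and bounded with Lipschitz boundary.*

*Then $\gamma$ maps $X$ boundedly onto $Y$, and there is a continuous map $E\colon Y\to X$ with $\gamma\circ E=\mathrm{id}$.*

### Previous results

Without the $L^q$ condition, this is Gagliardo's theorem [3]. Müller [5] showed that an $L^q$ condition with finite $q$ does not change the trace space when $p=1$, and that it does when $1<p<n$ and $q>p^*$. The inclusion $\gamma X\subset Y$ follows from a standard multiplicative trace inequality [2, Chapter 10, Proposition 16.1]. The difficulty is the construction of $E$ for $q<\infty$.

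To my knowledge, the only previous proof is that of [1]. It takes the Poisson extension $v$ of $f$ and a cut-off function $\eta$, and sets
$$Ef=\eta(t|v|^\beta)\,v,\qquad \beta=q/p-1.$$
It uses the Agmon–Douglis–Nirenberg estimate for $\nabla v$. It bounds $Ef$ and $\nabla Ef$ separately with the Hardy–Littlewood maximal theorem. Continuity is proved by extracting subsequences and constructing integrable majorants, and the trace is identified by density of smooth functions in the intersection space.

### What is new

We keep from [1] the idea of multiplying a linear extension $v$ by a function of $t|v|^\beta$. Our observation is that, with the profile $(1+\beta\tau)^{-1/\beta}$ in place of a cut-off $\eta(\tau)$, the resulting function $u$ satisfies the exact identity
$$\nabla u+|u|^\beta u\,e_n=\theta\,\nabla v,\qquad 0<\theta\le1 .$$
The last component of this identity is a dissipative ordinary differential equation in $t$. Its energy estimate (Lemma 3) gives both the $L^q$ bound and continuity in $L^q$. The identity then gives both statements for the gradient.

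The proof needs no Poisson kernel, maximal function, Hardy inequality, subsequences, or density theorem for intersection spaces. It also covers further exponents (Section 4).

The authors of [1] remark that they were unable to use a linear extension operator. In Section 5, which is not needed for Theorem 1, we show that none exists.

**Theorem 2.** *If $1<p<n$ and $p^*<q<\infty$, then $\gamma\colon X\to Y$ has no bounded linear right inverse, in either (a) or (b).*

## 2. Classical background

We use two textbook facts (see [3] and [4]). Neither involves $q$ or $r$.

**(A)** We have $\dot W^{1,p}(H)=\{u\in L^{p^*}(H):\nabla u\in L^p(H)\}$. Each such $u$ has a representative that is locally absolutely continuous on almost every vertical half-line, and $\gamma u(y)=\lim_{t\to0}u(y,t)$ for a.e. $y$.

**(B)** (Gagliardo) The trace $\gamma\colon\dot W^{1,p}(H)\to\dot W^{s,p}(\mathbb R^{n-1})$ is bounded. It has the bounded linear right inverse
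$$Lf(y,t)=t^{1-n}\int\psi\Big(\frac{y-z}{t}\Big)f(z)\,dz ,$$
where $\psi\ge0$ is smooth, is supported in the unit ball, and has integral $1$.

Note that $Lf$ is smooth in $H$, that $Lf(y,t)\to f(y)$ as $t\to0$ for a.e. $y$, and that $\|Lf\|_\infty\le\|f\|_\infty$.

For completeness, we recall why $L$ has the property in (B). The $(y,t)$-gradient of its kernel has integral zero in $z$ and is bounded by $Ct^{-n}$. By Hölder's inequality,
$$|\nabla Lf(y,t)|^p\le Ct^{1-n-p}\int_{|z-y|<t}|f(z)-f(y)|^p\,dz .$$
Integrating, first in $t$, gives $\|\nabla Lf\|_p\le C[f]$. If $f\in C_c^\infty$, then $|Lf(x)|\le C_f(1+|x|)^{1-n}$. Hence $Lf\in\dot W^{1,p}(H)$ and $\gamma Lf=f$ by (A). These properties pass to the completion.

## 3. Proof of Theorem 1

We first prove (a). If $q=r=\infty$, then (A) gives $\|\gamma u\|_\infty\le\|u\|_\infty$, and (B) shows that $E=L$ works.

So let $q<\infty$ in Steps 1–3. Put
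$$\beta=\frac qp-1>0,\qquad \sigma(a)=|a|^\beta a .$$
With $p'=p/(p-1)$, the exponents satisfy
$$(1+\beta)p=(r-1)p'=r+\beta=q. \tag{1}$$

**Lemma 3.** *For $i=1,2$, let $u_i\in C^1(H)$ have a finite limit $f_i(y)=\lim_{t\to0}u_i(y,t)$ for a.e. $y$, and put $g_i=\partial_tu_i+\sigma(u_i)$. Then*
$$\|u_1-u_2\|_q^q\le C\big(\|f_1-f_2\|_r^r+\|g_1-g_2\|_p^p\big),\qquad C=C(p,q).$$

*Proof.* For $a\ge b$ we have
$$\sigma(a)-\sigma(b)=(1+\beta)\int_b^a|\tau|^\beta\,d\tau\ge c\,(a-b)^{1+\beta},\qquad c=2^{-\beta},$$
because, among intervals of given length, the integral is smallest on the one centred at $0$.

Let $w=u_1-u_2$ and $g=g_1-g_2$. Multiply the equation $\partial_tw+\sigma(u_1)-\sigma(u_2)=g$ by $|w|^{r-1}\operatorname{sgn}w$. By (1) and Young's inequality,
$$\frac1r\,\partial_t|w|^r+c|w|^q\le|w|^{r-1}|g|\le\frac c2|w|^q+C|g|^p .$$
Subtract $\frac c2|w|^q$, integrate over $\varepsilon<t<R$, and drop the nonnegative boundary term at $t=R$. Let $\varepsilon\to0$ and $R\to\infty$, and then integrate in $y$. ∎

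### Step 1. The trace inequality

This step is standard [1, 2]. Let $u\in X(H)$. For a.e. $y$ we have $u(y,\cdot)\in L^q(0,\infty)$, and so $\liminf_{t\to\infty}|u(y,t)|=0$. By (A),
$$|\gamma u(y)|^r\le r\int_0^\infty|u|^{r-1}|\partial_tu|\,dt .$$
For every measurable $Q\subset\mathbb R^{n-1}$, Hölder's inequality and (1) give
$$\|\gamma u\|_{L^r(Q)}^r\le r\,\|u\|_q^{r-1}\,\|\partial_tu\|_{L^p(Q\times(0,\infty))}. \tag{2}$$
Together with (B), this shows that $\gamma\colon X(H)\to Y(H)$ is bounded.

### Step 2. The extension

The flow of the equation $a'=-\sigma(a)$ is
$$S(t,a)=\frac{a}{(1+\beta t|a|^\beta)^{1/\beta}} .$$
This function is $C^1$ on $[0,\infty)\times\mathbb R$, with
$$S(0,a)=a,\qquad \partial_tS=-\sigma(S),\qquad \partial_aS=(1+\beta t|a|^\beta)^{-1-1/\beta}.$$

Given $f\in Y(H)$, let $v=Lf$ and define $u=Ef$ by
$$u(y,t)=S\big(t,v(y,t)\big).$$
Then $u\in C^1(H)$, and $u(y,t)\to S(0,f(y))=f(y)$ as $t\to0$ for a.e. $y$. The chain rule gives
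$$\nabla u+\sigma(u)\,e_n=\theta\,\nabla v,\qquad \theta=\partial_aS(t,v)\in(0,1]. \tag{3}$$

Apply Lemma 3 to $u$ and $0$. Then use (3) again, together with $|\sigma(u)|^p=|u|^q$. This gives
$$\|u\|_q^q\le C\big(\|f\|_r^r+\|\nabla v\|_p^p\big),\qquad \|\nabla u\|_p\le\|u\|_q^{q/p}+\|\nabla v\|_p .$$
Moreover $|u|\le|v|\in L^{p^*}(H)$. By (A) and (B), we conclude that $Ef\in X(H)$, that $\gamma Ef=f$, and that
$$\|\nabla Ef\|_p^p+\|Ef\|_q^q\le C\big([f]^p+\|f\|_r^r\big).$$

### Step 3. Continuity

Let $f_k\to f$ in $Y(H)$, and define $v_k,u_k,\theta_k$ as in Step 2. Since $f_k\to f$ in $L^r$, the averages $v_k$ converge to $v$ at every point of $H$. Hence $\theta_k\to\theta$ pointwise. By (B) and dominated convergence,
$$\|\theta_k\nabla v_k-\theta\nabla v\|_p\le\|\nabla v_k-\nabla v\|_p+\|(\theta_k-\theta)\nabla v\|_p\to0 .$$
By (3) and Lemma 3, $u_k\to u$ in $L^q$. The mean value theorem and Hölder's inequality then give
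$$\|\sigma(u_k)-\sigma(u)\|_p\le(1+\beta)\big(\|u_k\|_q+\|u\|_q\big)^\beta\,\|u_k-u\|_q\to0 .$$
By (3), $\nabla u_k\to\nabla u$ in $L^p$. This proves (a).

### Step 4. Lipschitz domains

Part (b) follows from (a) by the usual localization, for finite and infinite $q$ alike.

Cover $\partial\Omega$ by finitely many bounded open sets $U_j$ such that $\Omega\cap U_j=\Phi_j(H)\cap U_j$. Here $\Phi_j$ is a bi-Lipschitz map $(y,t)\mapsto(y,t+h_j(y))$ followed by a rigid motion. Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j^2=1$ on $\partial\Omega$. For interior and boundary functions alike, put
$$A_jw=(\chi_jw)\circ\Phi_j,\qquad B_jw=\chi_j\cdot(w\circ\Phi_j^{-1}),$$
where products with $\chi_j$ are extended by zero.

Bi-Lipschitz changes of variables and multiplication by cut-off functions are bounded on $W^{1,p}$, on $W^{s,p}$ and on Lebesgue spaces. Since $q,r\ge p$, the norms of $X(H)$ and $Y(H)$ control the $L^p$ norms on bounded sets. Hence we have bounded linear maps
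$$A_j\colon X(\Omega)\to X(H),\quad Y(\Omega)\to Y(H);\qquad B_j\colon X(H)\to X(\Omega),\quad Y(H)\to Y(\Omega).$$
They commute with $\gamma$, and $\sum_jB_jA_jf=f$ for every function $f$ on $\partial\Omega$.

Therefore $\gamma=\sum_jB_j\gamma A_j$ is bounded from $X(\Omega)$ to $Y(\Omega)$. The map
$$E_\Omega f=\sum_jB_j\,E(A_jf)$$
is continuous from $Y(\Omega)$ to $X(\Omega)$, and $\gamma E_\Omega f=\sum_jB_jA_jf=f$. This completes the proof of Theorem 1. ∎

## 4. Other exponents

**The range $1<p<q\le\infty$.** We used only $q>p$, not $q>p^*$. The condition $p<n$ served only to realize the completions as function spaces. For any $1<p<q\le\infty$, take instead
$$X(H)=\{u\in L^q:\nabla u\in L^p\},\qquad Y(H)=\{f\in L^r:[f]<\infty\}.$$
The description of traces by vertical limits remains valid, as do Gagliardo's estimates $[\gamma u]\le C\|\nabla u\|_p$ and $\|\nabla Lf\|_p\le C[f]$; see [4, Chapter 18]. Section 3 then applies with the check that $u\in L^{p^*}$ omitted. In particular, (b) holds for all $n\ge2$ and $1<p<q\le\infty$.

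**The case $p=1$.** The same formula gives Müller's theorem [5] that every $f\in L^1(\mathbb R^{n-1})$ is the trace of a function in $(W^{1,1}\cap L^q)(H)$, for $1<q<\infty$.

By [3], $f=\gamma v$ for some $v\in W^{1,1}(H)$. Put $\beta=q-1$ and $u=S(t,v)$. Then $|u|\le|v|$, and $u$ has vertical limit $f$ almost everywhere. The gradient of $S$ is bounded on each set $\{t\ge\varepsilon\}$, so (3) holds a.e. by the Sobolev chain rule. Hence $\partial_t|u|+|u|^q\le|\partial_tv|$, and integration gives
$$\|u\|_q^q\le\|f\|_1+\|\partial_tv\|_1.$$
Finally, $\nabla u\in L^1$ by (3).

## 5. Proof of Theorem 2

Theorem 2 is an analogue of Peetre's theorem [6] that the trace $W^{1,1}\to L^1$ has no bounded linear right inverse. The proof combines (2) with the standard device of averaging over signs.

Suppose that a bounded linear right inverse $T_0$ exists. Then there are an open cube $Q\subset\mathbb R^{n-1}$ and a bounded linear map $T\colon Y(H)\to X(H)$ such that
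$$\gamma Tf=f\qquad\text{for all } f\in C_c^\infty(Q).$$
In case (a), take $T=T_0$. In case (b), take $T=AT_0B$, where $A$ and $B$ are defined as in Step 4 from one chart $\Phi$ and a cut-off $\chi$ equal to $1$ on $\Phi(Q\times\{0\})$.

Divide $Q$ into $N=|Q|\delta^{1-n}$ cubes $Q_j$ of small side $\delta$. Fix a nonzero $b\in C_c^\infty((0,1)^{n-1})$. Let $b_j(y)=b((y-y_j)/\delta)$ be its copy in $Q_j$, and put $u_j=Tb_j$. All constants below are independent of $\delta$. By scaling,
$$m:=\|b_j\|_r=\|b\|_r\,\delta^{(n-1)/r},\qquad [b_j]=[b]\,\delta^{(n-p)/p}.$$
The condition $q>p^*$ is equivalent to $r>\bar p$. Therefore
$$\delta^{(n-p)/p}=o(m)\qquad\text{as }\delta\to0. \tag{4}$$
In particular $\|u_j\|_q\le Cm$. Applying (2) to $u_j$ on $Q_j$ gives
$$m\le C\,\|\partial_tu_j\|_{L^p(Q_j\times(0,\infty))}. \tag{5}$$

For $\varepsilon\in\{-1,1\}^N$, put $f_\varepsilon=\sum_j\varepsilon_jb_j$. By linearity, $u_j=2^{-N}\sum_\varepsilon\varepsilon_jTf_\varepsilon$. By convexity,
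$$|\partial_tu_j|^p\le2^{-N}\sum_\varepsilon|\partial_tTf_\varepsilon|^p\qquad\text{a.e. in }H.$$
Integrate this over $Q_j\times(0,\infty)$, sum over $j$, and use (5). We obtain
$$Nm^p\le C\max_\varepsilon\|f_\varepsilon\|_{Y(H)}^p. \tag{6}$$

Each $f_\varepsilon$ is supported in $Q$ and satisfies $|f_\varepsilon|\le C$ and $|\nabla f_\varepsilon|\le C/\delta$. Hence $\|f_\varepsilon\|_r\le C$ and
$$[f_\varepsilon]^p\le C\int_{\mathbb R^{n-1}}\frac{\min(1,|h|/\delta)^p}{|h|^{n+p-2}}\,dh\le C\delta^{1-p}.$$
Now (6) gives $m^p\le C\delta^{1-p}/N\le C\delta^{n-p}$, which contradicts (4). ∎
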